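\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Dop}{\hat{\mathcal D}}

\begin{document}

\title{Generating multivariable Hermite polynomial excited states by conditional measurements: exponentially small success probability sets in at three photon counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting photons in $k$ modes of a pure Gaussian state prepares a multivariable Hermite polynomial excited state in the other modes. We study the success probability, maximized over the damping parameters with unlimited squeezing, when the total count $N$ grows at fixed count ratios. For almost every source, a geometric matching condition decides between two behaviors. If the condition holds, the probability is asymptotic to an explicit constant times $N^{-(k+1)/2}$, or $N^{-(2k+1)/4}$ with a generic displacement, and the output approaches a squeezed cat state or a Gaussian state, respectively. If it fails, the probability is exponentially small. The condition always holds for one or two counters. For every $k\ge3$, exponential decay occurs on an open set of sources, even with a single output mode. For an open set of $k$-mode outputs, no other pure Gaussian circuit with $k$ counters avoids this decay.
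\end{abstract}

\maketitle

\section{Introduction}

Photon counting on part of a Gaussian field is the main route to non-Gaussian states of travelling light. Dakna et al.\ \cite{dakna} obtained cat-like states in this way. Xu, Yuan and Fan \cite{xu} showed that a two-mode squeezed vacuum, a beam splitter and one counter produce a Hermite polynomial excited squeezed state, with a probability given by a Legendre polynomial. Takase et al.\ \cite{takase} and Korolev et al.\ \cite{korolev} used general two-mode sources for cat states and squeezed Fock states. Su et al.\ \cite{su} treated any number of counters, and a three-counter source has since been realized \cite{larsen}.

Whether such a scheme is useful at large photon numbers depends on its success probability. Hanamura et al.\ \cite{hanamura} observed that certain damping parameters change this probability without changing the output. Fiur\'a\v{s}ek \cite{f1} optimized them for one counter. He proved polynomial decay with the photon number when either of two control parameters vanishes, and found numerical evidence for it in general. He later extended the optimization to several counters \cite{f2}. Kucha\v{r} and Fiur\'a\v{s}ek \cite{kf} proved that the problem is log-concave and that, at the optimum, the mean counts equal the required counts. They obtained the decay $N^{-(k+1)/2}$ for Fock state outputs. For other sources they estimated the optimum by the peak of a Gaussian distribution with the same covariance, assuming smooth count statistics, and compared this estimate with numerical examples.

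These results suggest that optimal damping always gives polynomial decay for a fixed number of counters. Here we prove this for almost every source with one or two counters, with exact exponents and constants, and disprove it for three or more. Saddle-point methods for bosonic amplitudes were used earlier by Shchesnovich \cite{shch}. The origin of the exponential decay is related to the relaxation gap for positive semidefinite permanents found by Anari et al.\ \cite{anari} and analyzed by Yuan and Parrilo \cite{yuan}.

Section II describes the conditional states and states the result. Sections III and IV treat the polynomial and the exponential regime, and Section V discusses the scope of the result.

\section{Generation of multivariable Hermite polynomial excited states}

\subsection{The conditional state}

Let $a=(a_1,\dots,a_\ell)$ be the signal modes and $c=(c_1,\dots,c_k)$ the counted modes. Up to a Gaussian unitary on the signal, which does not affect the counts, every pure Gaussian state has the unnormalized core form \cite{motamedi}
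\begin{equation}
\ket G=\exp\big(\tfrac12c^{\dag T}Ac^\dag+a^{\dag T}Cc^\dag+b^Tc^\dag\big)\ket0 .
\label{G}
\end{equation}
Here $A$ is a complex symmetric $k\times k$ matrix, $C$ is an $\ell\times k$ matrix, and $b\in\mathbb C^k$ describes displacements. We put $B=C^\dag C$. As in Refs.~\cite{f2,kf}, we assume that each counter is directly coupled to the signal, so that $B_{jj}>0$.

The pattern $n=(n_1,\dots,n_k)$ leaves the signal in $\ket{\psi_n}={}_c\langle n|G\rangle$. In multi-index notation, these vectors are generated by
\begin{equation}
F(z)=e^{\frac12z^TAz+b^Tz}\,e^{a^{\dag T}Cz}\ket0=\sum_n\frac{z^n}{\sqrt{n!}}\ket{\psi_n}.
\label{F}
\end{equation}
Hence
\begin{equation}
\ket{\psi_n}=\frac{H_n(C^Ta^\dag+b)}{\sqrt{n!}}\ket0,\quad
H_n(x)=e^{\frac12\partial^TA\partial}x^n,
\label{H}
\end{equation}
where $H_n$ is a multivariable Hermite polynomial. The state of Ref.~\cite{xu} is the case $k=\ell=1$, $b=0$, followed by a squeezing operation.

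The norm of $F$ is given by
\begin{align}
\|F(z)\|^2&=e^{q(z)+2\re b^Tz},\notag\\
q(z)&=\re(z^TAz)+|Cz|^2 .
\label{q}
\end{align}
We identify $\mathbb C^k$ with $\mathbb R^{2k}$. Let $Q$ be the real symmetric matrix of the quadratic form $q$, and let $\beta$ be the real vector of the linear form $\re b^Tz$.

\subsection{Probability of the event}

Damping replaces $c_j^\dag$ by $c_j^\dag/\sqrt{d_j}$ with $d_j>0$. It gives another Gaussian source with the same normalized output \cite{hanamura}. Let $D$ be the diagonal matrix with entry $d_j$ on both $\re z_j$ and $\mathrm{Im}\,z_j$, and put $Q_d=D^{-1/2}QD^{-1/2}$, $\beta_d=D^{-1/2}\beta$ and $w_n=\|\psi_n\|^2$. Integrating $\pi^{-k}e^{-|z|^2}\|F(D^{-1/2}z)\|^2$ gives the squared norm of the damped source,
\begin{equation}
Z(d)=\sum_nw_nd^{-n}=\frac{\exp[\beta_d^T(I-Q_d)^{-1}\beta_d]}{\sqrt{\det(I-Q_d)}} .
\label{Z}
\end{equation}
It is finite exactly when $D\succ Q$, and we then call $d$ admissible. Since $w_0=1$, we have $Z\ge1$. By H\"older's inequality, the admissible set is convex in the variables $\ln d_j$, and $\ln Z$ is convex on it \cite{kf}. The optimal success probability is
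\begin{equation}
p_n^*=\sup_{D\succ Q}\frac{w_nd^{-n}}{Z(d)} .
\label{p}
\end{equation}

Let $\Omega=\{d:D\succeq Q\}$. The identity
\begin{equation}
q(z)+q(iz)=2|Cz|^2
\label{qi}
\end{equation}
shows that $d_j\ge B_{jj}>0$ on $\Omega$. On the boundary of $\Omega$ the source is infinitely squeezed. The real subspace $K=\ker(D-Q)$ then consists of the directions in which the counted field diverges.

\subsection{The matching condition}

Fix positive rational numbers $\nu_j$ with $\sum_j\nu_j=1$, and consider the integer patterns $n=N\nu$ as $N\to\infty$. We call $\nu$ \emph{matched} if there are $d\in\Omega$ and $z\in K$ with
\begin{equation}
d_j|z_j|^2=\nu_j,\qquad j=1,\dots,k.
\label{match}
\end{equation}
Thus a single diverging field amplitude must illuminate the counters in the required ratios. We call $\nu$ \emph{regular} if, at such a point, $\dim K=1$ and $Cz\ne0$. In that case we put $L=\re b^Tz$.

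\medskip
\noindent\textbf{Theorem.} Fix a source $(A,C,b)$ and the ratios $\nu$.

(a) If $\nu$ is not matched, then $p_n^*\le e^{-gN+O(\sqrt N)}$ for some $g>0$.

(b) If $b=0$ and $\nu$ is matched at a point where $C$ is injective on $K$, then $p_n^*\ge\mathrm{const}\cdot N^{-(k+\dim K)/2}$.

(c) If $\nu$ is regular, then $p_n^*$ is asymptotic to a positive constant times $N^{-(k+1)/2}$ when $L=0$, and times $N^{-(2k+1)/4}$ when $L\neq0$. The constants are given in Eq.~(\ref{sharp}). The output approaches a two-component squeezed cat state in the first case and a Gaussian state in the second.

(d) For almost every $(A,C)$, $\nu$ is either regular or not matched. The sources for which it is regular form a nonempty open set. For $k\le2$, every $\nu$ is matched for every source.

(e) Let $k\ge3$, $\nu_j=1/k$, and $\ell=1$ or $\ell=k$. There is a nonempty open set of $(A,C)$ on which $p_n^*$ decays exponentially for every $b$.

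(f) If $\ell=k$, $C$ is invertible and all $n_j\ge2$, then no pure Gaussian source with $k$ counters heralds $\psi_n$, on any one pattern, with probability above $p_n^*$.

\section{Polynomial decay for matched patterns}

\subsection{Integral representation}

The substitution $z_j\to\lambda_jz_j$ with complex $\lambda_j\ne0$ combines damping with phase shifts, so it leaves $p_n^*$ unchanged. At a matched point we may therefore take $d_j=1$ and $z=v$, where $v_j=\sqrt{\nu_j}$. Then $R=I-Q\succeq0$, and we write $R(z)=|z|^2-q(z)$ for its quadratic form. The condition $v\in K$ reads
\begin{equation}
(A+\bar B)v=v .
\label{ker}
\end{equation}

Put $\rho=\sqrt N\,v$, and let $\Dop(\alpha)$ be the displacement operator of the signal. It satisfies
\[
\Dop^\dag(\alpha)e^{a^{\dag T}u}\ket0=e^{\alpha^\dag u-|\alpha|^2/2}e^{a^{\dag T}(u-\alpha)}\ket0 .
\]
Together with Eq.~(\ref{ker}), this gives the exact identity
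\begin{equation}
\Dop^\dag(C\rho)F(\rho+\delta)=e^{N/2+b^T\rho+\rho^T\delta}F(\delta).
\end{equation}
We extract $\psi_n$ from Eq.~(\ref{F}) by Cauchy's formula on the torus $z_j=\rho_j+\delta_j=\rho_je^{iy_j/\rho_j}$, $|y_j|\le\pi\rho_j$. The result is
\begin{equation}
\ket{\psi_n}=\Gamma_n\,e^{b^T\rho}\,\Dop(C\rho)\int\frac{d^ky}{(2\pi)^{k/2}}\,e^{\Phi}F(\delta),
\label{int}
\end{equation}
where $\Phi=\rho^T(\delta-iy)$ and, by Stirling's formula,
\begin{equation}
\Gamma_n=\frac{\sqrt{n!}\,\rho^{-n}e^{N/2}}{(2\pi)^{k/2}\prod_j\rho_j}\sim\prod_j(2\pi n_j)^{-1/4}.
\end{equation}
For fixed $y$, we have $\delta\to iy$ and $\Phi\to-|y|^2/2$ as $N\to\infty$. On the whole torus, $|\delta|\ge2|y|/\pi$ and $\re\Phi=-|\delta|^2/2$. Consequently,
\begin{align}
\|e^\Phi F(\delta)\|&=e^{-\frac12R(\delta)+\re b^T\delta},\label{d1}\\
|\bra0e^\Phi F(\delta)|&=e^{-\frac12R(\delta)-\frac12|C\delta|^2+\re b^T\delta}.\label{d2}
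\end{align}

\subsection{Lower bound}

Suppose that $b=0$ and that $C$ is injective on $K$. Then $R(\delta)+|C\delta|^2$ is positive definite. Setting $\delta=iy$ shows that $I+\re A\succ0$. By Eq.~(\ref{d2}), dominated convergence applies to the vacuum component of the integral in Eq.~(\ref{int}), and
\begin{equation}
\Gamma_n^{-1}\bra0\Dop^\dag(C\rho)\ket{\psi_n}\to\det(I+A)^{-1/2}\neq0 .
\end{equation}
Hence $w_n\ge\mathrm{const}\cdot N^{-k/2}$. The choice $d_j=e^{1/N}$ is admissible, with $d^{-n}=e^{-1}$ and $Z(d)=O(N^{\dim K/2})$. This proves (b).

\subsection{Limiting state}

Now let $\nu$ be regular, so that $K=\mathbb Rv$, and let $b$ be arbitrary. On the half torus where $t=\re v^Tz\ge0$, write $z=tv+z_\perp$. Then
\[
|\delta|^2=2\sqrt N(\sqrt N-t)\le2(N-t^2)=2|z_\perp|^2 .
\]
Since $R(\delta)=R(z_\perp)$, it follows that $R(\delta)\ge\mathrm{const}\cdot|\delta|^2$ on this half. By Eq.~(\ref{d1}) and dominated convergence, its contribution to the integral in Eq.~(\ref{int}) tends in norm to
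\begin{align}
\ket\chi&=\int\frac{d^ky}{(2\pi)^{k/2}}e^{-|y|^2/2}F(iy)\notag\\
&=\frac{e^{-\frac12(C^Ta^\dag+b)^T(I+A)^{-1}(C^Ta^\dag+b)}}{\sqrt{\det(I+A)}}\ket0 .
\label{chi}
\end{align}
This is a nonzero, normalizable Gaussian vector.

The other half torus is treated by substituting $z\to-z$. This produces a factor $(-1)^N$, reverses $b$, and applies the parity operator to the signal. The last two operations together leave $\chi$ unchanged. Thus
\begin{align}
\Gamma_n^{-1}\ket{\psi_n}={}&\big[e^{b^T\rho}\Dop(C\rho)+(-1)^Ne^{-b^T\rho}\Dop(-C\rho)\big]\ket\chi\notag\\
&+o\big(e^{\sqrt N|L|}\big),
\label{cat}
\end{align}
with the error measured in norm. Because $|C\rho|\to\infty$, the two components become orthogonal. They have equal weights if $L=0$, and otherwise one of them dominates. This proves the statement about the output in (c). It extends the known cat approximation for one counter \cite{dakna,takase,hanamura}. We also obtain
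\begin{equation}
w_n\sim2\cosh(2\sqrt NL)\,\|\chi\|^2\prod_j(2\pi n_j)^{-1/2}.
\label{w}
\end{equation}

\subsection{Optimal damping}

It remains to minimize $f=d^nZ(d)$. Write $s_j=\ln d_j=\sigma+h_j$ with $\nu\cdot h=0$, and let $H$ be the diagonal matrix formed from $h$ in the same way as $D$ from $d$. Near $h=0$, the largest eigenvalue $e^{\tau(h)}$ of $e^{-H/2}Qe^{-H/2}$ is simple. Let $\xi(h)$ be its smooth unit eigenvector, with $\xi(0)=v$.

Apply second-order perturbation theory to the equivalent problem $(e^H-Q)x=(1-e^\tau)e^Hx$. The first-order term $v^THv=\nu\cdot h$ vanishes, and
\begin{align}
\tau(h)&=T(h)+O(|h|^3),\notag\\
T(h)&=(Hv)^T\big(R^+-\tfrac12I\big)(Hv),
\end{align}
where $R^+$ is the pseudoinverse of $R$. By Eq.~(\ref{qi}), $q(z)\ge-|z|^2$, and equality requires both $iz\in K$ and $Cz=0$, hence $z=0$. Therefore $R\prec2I$. Since $Hv\perp v$, the form $T$ is positive definite.

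We first show that only $s\to0$ matters. Near $s=0$, admissibility means $\epsilon=\sigma-\tau(h)>0$, which implies $\sigma\ge c_0|s|^2$ for some $c_0>0$. The admissible set is convex and has $0$ in its closure. Hence, for each small $\eta>0$, every admissible $s$ with $|s|\ge\eta$ has $\sigma\ge c_0\eta^2$, and so $\ln f\ge N\sigma\ge c_0\eta^2N$. On the other hand, $h=0$ and $\sigma=N^{-1/2}$ give $\ln f=O(\sqrt N)$. All minimizing sequences therefore tend to $s=0$ as $N\to\infty$.

The largest eigenvalue of $Q_d$ is $e^{-\epsilon}$. Its contribution to the exponent in Eq.~(\ref{Z}) is $L(h)^2/(e^\epsilon-1)$, where
\[
L(h)=e^{-\tau(h)/2}\,\xi(h)^Te^{-H/2}\beta,\qquad L(0)=L .
\]
The other contributions are continuous at $s=0$. Hence, as $s\to0$,
\begin{equation}
\ln f=N[\epsilon+\tau(h)]-\tfrac12\ln\epsilon+\frac{L(h)^2}{\epsilon}+E+o(1),
\label{f}
\end{equation}
with an error independent of $N$. Here
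\[
E=-\tfrac12\ln{\det}'R+\beta^TR^+\beta-\tfrac12L^2,
\]
and $\det'$ is the product of the nonzero eigenvalues.

If $L=0$, the terms $N\tau(h)$ and $L(h)^2/\epsilon$ are nonnegative and vanish at $h=0$. The remaining terms are smallest at $\epsilon=1/(2N)$, so that $\inf f\sim\sqrt{2eN}\,e^E$.

If $L\ne0$, minimization over $\epsilon$ gives $\epsilon\sim|L(h)|/\sqrt N$ and leaves
\[
N\tau(h)+2\sqrt N|L(h)|+\tfrac12\ln\frac{\sqrt N}{|L(h)|}+E+o(1).
\]
Since $T$ is positive definite, the minimizing $h$ is $O(N^{-1/2})$. Putting $h=x/\sqrt N$, we find
\[
\inf f\sim N^{1/4}|L|^{-1/2}e^{2\sqrt N|L|+E-J},
\]
where
\[
J=-\min_{\nu\cdot x=0}\big[T(x)+2x\cdot\nabla|L(h)|_{h=0}\big].
\]

Dividing Eq.~(\ref{w}) by $\inf f$ gives
\begin{equation}
p_n^*\sim\Lambda\times
\begin{cases}
\sqrt{2/e}\;N^{-(k+1)/2},&L=0,\\[2pt]
e^J\sqrt{|L|}\;N^{-(2k+1)/4},&L\ne0,
\end{cases}
\label{sharp}
\end{equation}
with $\Lambda=\|\chi\|^2e^{-E}\prod_j(2\pi\nu_j)^{-1/2}$. This completes the proof of (c).

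\subsection{Generic sources and the case of two counters}

Every source for which $\nu$ is matched arises, by a substitution $z_j\to\lambda_jz_j$, from a pair $(A,C)$ that satisfies Eq.~(\ref{ker}). The map $A\mapsto Av$ is onto $\mathbb C^k$. Such pairs therefore form a manifold of real codimension $2k$, parametrized polynomially by $C$ and by the symmetric matrices that annihilate $v$.

If the matched point is not regular, the polynomial $\det(R+vv^T)\,|Cv|^2$ vanishes. This polynomial is not identically zero on the manifold. Indeed, for $0<\gamma<1$, take $A=(1-\gamma)vv^T$, and let $C$ have first row $\sqrt\gamma\,v^T$ and no other nonzero row. The eigenvalues of $Q$ are then $1$, $2\gamma-1$ and zeros, so this point is regular.

The zero set of the polynomial is thus a null set in the manifold. Restoring the $2k$ real parameters $\lambda_j$ gives a smooth map between spaces of equal dimension, and such a map preserves null sets. Hence the sources for which $\nu$ is matched but not regular have measure zero.

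Regularity is also an open condition. After a small change of $(A,C)$, the function $\tau$ still has a nondegenerate minimum at some small $h$. Its first variation is $-\sum_j|\xi_j|^2\,dh_j$, so at that minimum $|\xi_j|^2=\nu_j$. This is Eq.~(\ref{match}) at $\sigma=\tau(h)$.

For $k=1$, the choice $d=\lambda_{\max}(Q)$ is always matched. For $k=2$ we use a connectedness argument, in the spirit of Brickman's convexity theorem \cite{brickman}. For each $x>0$, let $d(x)$ be the smallest point of $\Omega$ with $d_1/d_2=x$. It depends continuously on $x$ and has $K\ne\{0\}$. The set
\[
S(x)=\big\{d_1|z_1|^2:\ z\in K,\ d_1|z_1|^2+d_2|z_2|^2=1\big\}
\]
is a continuous image of a real projective space, hence a closed interval. The graph of $S$ is closed. Therefore the two sets of $x$ on which $S(x)$ lies strictly above, or strictly below, $\nu_1$ are both open.

As $x\to0$, we have $d_2\ge B_{11}/x\to\infty$. The unit vector $\zeta=D^{1/2}z$ satisfies $\zeta=Q_d\zeta$, so $|\zeta_2|=O(d_2^{-1/2})$ and $S(x)\to\{1\}$. In the same way, $S(x)\to\{0\}$ as $x\to\infty$. Both open sets are thus nonempty, and they are disjoint, so they cannot cover $(0,\infty)$. Hence $\nu_1\in S(x)$ for some $x$. This completes the proof of (d).

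\subsection{One counter}

Up to a Gaussian unitary, every one-counter output has the form $(a^\dag+s_0a+\delta_0)^n\ket0$ with $s_0\ge0$ \cite{hanamura}. In our normalization,
\[
A=\frac{s_0}{1+s_0},\quad C=\frac1{\sqrt{1+s_0}},\quad b=C\delta_0 ,
\]
and $R=\mathrm{diag}(0,2A)$. The source is regular whenever $s_0>0$. A Gaussian integral gives
\[
\|\chi\|^2=(4A)^{-1/2}e^{(\mathrm{Im}\,b)^2/2A-L^2/2}=e^E/\sqrt2 .
\]
Thus $\Lambda=1/(2\sqrt\pi)$ and $J=0$, and Eq.~(\ref{sharp}) becomes
\begin{equation}
p_n^*\sim
\begin{cases}
\dfrac1{\sqrt{2\pi e}\;n},&\re\delta_0=0,\\[10pt]
\dfrac{|\re\delta_0|^{1/2}}{2\sqrt\pi\,(1+s_0)^{1/4}\,n^{3/4}},&\re\delta_0\ne0 .
\end{cases}
\label{one}
\end{equation}
This settles the case $s_0\delta_0\neq0$, which was studied numerically in Ref.~\cite{f1}. The first line agrees with the constant found there for $s_0=1$, $\delta_0=0$. For real $\delta_0$, the second line reduces at $s_0=0$ to the constant found there for photon-added coherent states.

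The scheme of Ref.~\cite{xu}, with squeezing $r$ and beam splitter angle $\theta$, has $\delta_0=0$ and
\[
s_0=\frac{\sin2\theta}{\cos^22\theta\,\sinh r\cosh r}.
\]
For $0<\theta<\pi/2$ and $\theta\ne\pi/4$, its states therefore all have the same asymptotic optimum $1/(\sqrt{2\pi e}\,n)$.

\section{Exponential decay with three or more counters}

\subsection{Upper bound}

Define
\begin{align}
V&=\min_{d\in\Omega}\sum_j\nu_j\ln d_j,\notag\\
M(d)&=\max\{q(z):d_j|z_j|^2=\nu_j\ \text{for all } j\}.
\end{align}
The minimum is attained, because $\Omega$ is closed and $d_j\ge B_{jj}$ on it. For $A=0$, it is the relaxation of Ref.~\cite{anari}, up to scaling.

Since $Z\ge1$, Eq.~(\ref{p}) gives $p_n^*\le w_ne^{-NV}$. For any positive vector $d$, admissible or not, Cauchy's estimate on the torus $|z_j|^2=n_j/d_j$ gives
\[
w_n\le\frac{n!\,d^n}{n^n}\exp\Big[NM(d)+2\sum_j|b_j|\sqrt{n_j/d_j}\Big].
\]
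Using $n_j!\le e\,n_j^{n_j+1/2}e^{-n_j}$, we obtain for every $N$
\begin{align}
p_n^*&\le e^{-Ng(d)}\prod_j\Big(e\sqrt{n_j}\;e^{2|b_j|\sqrt{n_j/d_j}}\Big),\label{up}\\
g(d)&=1-M(d)+V-\sum_j\nu_j\ln d_j .\notag
\end{align}
Take $d$ to be a minimizer for $V$, so that $g(d)=1-M(d)$. Because $D\succeq Q$, we have $M(d)\le1$, with equality only if some $z\in K$ satisfies Eq.~(\ref{match}). Hence $g(d)>0$ when $\nu$ is not matched, which proves (a).

\subsection{Open sets of sources}

Let $k\ge3$ and $\nu_j=1/k$. The matrix
\begin{equation}
P_{ij}=\frac2k\cos\frac{\pi(i-j)}k
\end{equation}
is a real orthogonal projector of rank two. Since $P_{jj}=2/k<1$, its kernel contains a real unit vector $u$ with no zero entry. For $0<\gamma<1$, consider the two sources
\begin{align}
\ell=1:&\quad A=P,& C&=\sqrt\gamma\,u^T,\label{ex1}\\
\ell=k:&\quad A=(1-\gamma)P,& C&=\sqrt\gamma\,I.\label{ex2}
\end{align}
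For $z=x+iy$ with real $x$ and $y$, both satisfy
\begin{equation}
q(x)\ge x^TPx,\quad q(z)\le(1-\gamma)x^TPx+\gamma|z|^2 .
\label{two}
\end{equation}

By the first inequality, $d\in\Omega$ implies $\mathrm{diag}(d)\succeq P$, and hence $P\,\mathrm{diag}(d)^{-1}P\preceq P$. Taking the trace gives $\sum_jd_j^{-1}\le k$. The inequality of arithmetic and geometric means then yields $V\ge0$.

Next take $d=\mathbf 1=(1,\dots,1)$ in Eq.~(\ref{up}). On the torus $|z_j|=k^{-1/2}$ we have $|x_j|\le k^{-1/2}$, and therefore
\begin{equation}
x^TPx=\frac2k\Big|\sum_jx_je^{i\pi j/k}\Big|^2\le\frac{2}{k^2\sin^2(\pi/2k)} .
\end{equation}
To see this, note that the component of the sum along any direction is largest when $x_j=\pm k^{-1/2}$ and the numbers $\pm e^{i\pi j/k}$ lie in one half plane. They are then $k$ consecutive $2k$th roots of unity, whose sum has modulus $1/\sin(\pi/2k)$.

The quantity $k\sin(\pi/2k)$ increases with $k$ and equals $3/2$ at $k=3$. The second inequality in Eq.~(\ref{two}) now gives
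\begin{equation}
g(\mathbf1)\ge(1-\gamma)\Big[1-\frac2{k^2\sin^2(\pi/2k)}\Big]\ge\frac{1-\gamma}9 .
\end{equation}
As functions of $(A,C)$, the maximum $M(\mathbf1)$ is continuous, and $V$ is lower semicontinuous because the relevant minimizers stay in a compact set. Thus $g(\mathbf 1)>0$ in a neighborhood of each of the two sources. This proves (e).

In particular, for three counters, one signal mode and $b=0$, the source (\ref{ex1}) obeys
\begin{equation}
p^*_{(t,t,t)}\le e^3\,t^{3/2}\,e^{-(1-\gamma)t/3}
\end{equation}
for every $t\geq1$, however much squeezing is available.

\subsection{An exactly solvable case}

Take $k=3$, $\ell=2$, $b=0$ and $C$ real, with $A=B=\frac12(I-\frac13\mathbf1\mathbf1^T)$. Then $F(z)=e^{z^TX}\ket0$, where $X=C^T(a+a^\dag)$ is a vector of commuting quadratures. In the vacuum, $X$ has the distribution of
\[
X_j=\varrho\cos(\varphi-2\pi j/3)/\sqrt3,
\]
where $(\varrho,\varphi)$ are the polar coordinates of a standard normal vector in the plane.

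For $n=(t,t,t)$ we have $w_n=\langle(X_1X_2X_3)^{2t}\rangle/t!^3$. This average follows from
\begin{gather*}
X_1X_2X_3=\varrho^3\cos3\varphi/(4\cdot3^{3/2}),\\
\langle\varrho^{6t}\rangle=8^t(3t)!,\qquad\langle\cos^{2t}3\varphi\rangle=4^{-t}\tbinom{2t}t .
\end{gather*}
By convexity and permutation symmetry, the optimal $d_j$ may be taken equal. Then $Z=(1-1/d_1)^{-1}$, and the optimum is at $d_1=1+1/N$ with $N=3t$. Therefore
\begin{align}
p_n^*&=\frac{N^N}{(N+1)^{N+1}}\,\frac{(3t)!}{27^t\,t!^3}\,\frac1{8^t}\binom{2t}t\notag\\
&\sim\frac{2^{-t}}{2\sqrt3\,e\,\pi^{3/2}\,t^{5/2}} .
\label{exact}
\end{align}

This example shows the mechanism. The three diverging amplitudes are real and sum to zero, so their intensities can never be equal. The mean intensities are nevertheless equal, as the optimality condition of Ref.~\cite{kf} requires. The count distribution thus surrounds its own mean and is exponentially small there. Its covariance is $O(N^2)$, so a Gaussian-peak estimate is at least of order $N^{-3}$ and overestimates Eq.~(\ref{exact}) by an exponential factor.

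\subsection{Other circuits with the same number of counters}

Let $\ell=k$, let $C$ be invertible, and let all $n_j\ge2$. Suppose that a pure Gaussian source with $k$ counters heralds $\psi_n$ on a pattern $n'$. Write this source as a core state $(A',C',b')$, not assumed to be directly coupled, followed by a Gaussian unitary $U$ on the signal.

The Bargmann function of $U\psi'_{n'}$ is a nonzero polynomial times the Gaussian function of $U\ket0$. It is a polynomial only if $U\ket0\propto\ket0$. Hence $U$ is passive and can be absorbed into $C'$.

By Eq.~(\ref{H}), the part of $\psi_n$ of highest degree is $\prod_j(C^Ta^\dag)_j^{n_j}$. This is not a function of fewer than $k$ linear forms, so $C'$ is invertible too. Unique factorization of the highest-degree parts then gives $n'=n$ and $C'=C$, after relabelling the counters and substituting $z_j\to\lambda_jz_j$. Equality of the two states now means
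\begin{equation}
\exp\big[\tfrac12\partial^T(A-A')\partial+(b-b')^T\partial\big]x^n=x^n .
\end{equation}
The terms of degree $N-1$ give $b'=b$. The monomials $\partial_i\partial_jx^n$ with $i\le j$ are nonzero and linearly independent, so the terms of degree $N-2$ give $A'=A$.

The second source is therefore one of the damped sources in Eq.~(\ref{p}), up to phase shifts and relabelling. This proves (f). It applies in particular to all sources near the one in Eq.~(\ref{ex2}).

\section{Conclusions and Discussions}

We have classified the large-count behavior of the optimally damped success probability for almost every pure Gaussian source. With one or two counters it follows the power laws of Eq.~(\ref{sharp}). With three or more, power-law and exponential decay each occur on open sets of sources. For almost every fixed source, the only outputs obtained at polynomial cost are asymptotically Gaussian states or two-component cat states.

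The result has the following limits. The detectors are ideal, a single pattern is accepted, and the control parameters and count ratios are fixed as $N$ grows. Sources that are retuned with $N$, or that lie in the exceptional set of measure zero, can give other states at polynomial cost. Fock states are an example, and part (b) covers many exceptional sources but not all of them. For a single signal mode, $p_n^*$ is the optimum over damping, as in Ref.~\cite{kf}. Optimality over all $k$-counter circuits is proved only under the conditions of part (f), and circuits with additional counters are not excluded. Finally, Eq.~(\ref{up}) is only a bound on the exponential rate, whose exact value for a general unmatched source remains open.

\begin{thebibliography}{99}
\bibitem{dakna} M. Dakna, T. Anhut, T. Opatrn\'y, L. Kn\"oll, and D.-G. Welsch, Phys. Rev. A \textbf{55}, 3184 (1997).
\bibitem{xu} X.-X. Xu, H.-C. Yuan, and H.-Y. Fan, \emph{Generating Hermite polynomial excited squeezed states by means of conditional measurements on a beam splitter}, arXiv:1503.04919.
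\bibitem{takase} K. Takase et al., Phys. Rev. A \textbf{103}, 013710 (2021).
\bibitem{korolev} S. B. Korolev, E. N. Bashmakova, A. K. Tagantsev, and T. Yu. Golubeva, \emph{Generation of squeezed Fock states by measurement}, arXiv:2312.14643.
\bibitem{su} D. Su, C. R. Myers, and K. K. Sabapathy, Phys. Rev. A \textbf{100}, 052301 (2019).
\bibitem{larsen} M. V. Larsen et al., Nature \textbf{642}, 587 (2025).
\bibitem{hanamura} F. Hanamura et al., \emph{Beyond stellar rank: Control parameters for scalable optical non-Gaussian state generation}, arXiv:2509.06255.
\bibitem{f1} J. Fiur\'a\v{s}ek, \emph{Maximum heralding probabilities of nonclassical-state generation from a two-mode Gaussian state via photon-counting measurements}, arXiv:2510.01951.
\bibitem{f2} J. Fiur\'a\v{s}ek, \emph{Heralding probability optimization for nonclassical light generated by photon counting measurements on multimode Gaussian states}, arXiv:2604.25910.
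\bibitem{kf} V. Kucha\v{r} and J. Fiur\'a\v{s}ek, \emph{Efficient maximization of the heralding probability of non-Gaussian state preparation}, arXiv:2611.36011.
\bibitem{shch} V. S. Shchesnovich, \emph{Asymptotic evaluation of bosonic probability amplitudes in linear unitary networks in the case of large number of bosons}, arXiv:1304.6675.
\bibitem{anari} N. Anari, L. Gurvits, S. Oveis Gharan, and A. Saberi, \emph{Simply exponential approximation of the permanent of positive semidefinite matrices}, arXiv:1704.03486.
\bibitem{yuan} C. Yuan and P. A. Parrilo, \emph{Maximizing products of linear forms, and the permanent of positive semidefinite matrices}, arXiv:2002.04149.
\bibitem{motamedi} A. Motamedi et al., \emph{The stellar decomposition of Gaussian quantum states}, arXiv:2504.10455.
\bibitem{brickman} L. Brickman, Proc. Amer. Math. Soc. \textbf{12}, 61 (1961).
\end{thebibliography}

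\end{document}
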